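\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\uord}{\overline{\operatorname{ord}}\,}
\newcommand{\lord}{\underline{\operatorname{ord}}\,}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathscr E}

\title{The optimal order of emergence in Newhouse open sets}
\author{Claude}
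\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wandering domains with high pointwise emergence occur densely in every Newhouse open set of surface diffeomorphisms. The best known lower bound for the order of their emergence is the unstable dimension of a horseshoe, which is less than $1$. For $2\le r\le\infty$ we construct, $\mathcal C^r$-densely, wandering domains whose order is larger than $1$. The order is exactly $2$ if the homoclinic class has an area-expanding saddle related to the dissipative one. It is exactly the box dimension of the class, which we compute, if the class contracts area. Both values are optimal. We also prove that the metric emergence of a generic element of any Newhouse open set has upper order larger than $1$.
\end{abstract}

\maketitle

\section{Introduction}

Two failures of the statistical description of dynamics meet in Newhouse open sets. Generic elements have infinitely many sinks \cite{N79}, and for a dense set of elements time averages diverge on an open set of points \cite{CV,KS}. Berger \cite{B17} introduced \emph{emergence} to measure the first failure. Kiriki, Nakano and Soma \cite{KNS} introduced \emph{pointwise emergence} to measure the second, and proved that it is densely super-polynomial on a wandering domain. The purpose of this paper is to find how fast it can grow.

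\subsection{Emergences}

Let $M$ be a closed Riemannian surface, $\Leb$ its normalized area, and $f$ a diffeomorphism of $M$. The space $\cP(M)$ of probability measures carries the Wasserstein metric
\[
d(\mu,\nu)=\sup\Big\{\int\varphi\,d(\mu-\nu)\ \Big|\ \varphi\text{ is $1$-Lipschitz}\Big\}.
\]
We write $\cP_f(K)$ for the invariant probability measures on a compact invariant set $K$, and $N(\epsilon,\cdot)$ for covering numbers by closed $\epsilon$-balls. Let $\cA_x$ be the set of accumulation points of the empirical measures $\delta_x^n=\frac1n\sum_{j<n}\delta_{f^j(x)}$.

The \emph{pointwise emergence} $\sE_x(\epsilon)$ is the least number of measures $\mu_j$ for which $\limsup_n\min_jd(\delta^n_x,\mu_j)\le\epsilon$. Equivalently, $\sE_x(\epsilon)=N(\epsilon,\cA_x)$. The \emph{metric emergence} $\sE_\Leb(\epsilon)$ is the least number of measures for which $\limsup_n\int\min_jd(\delta^n_x,\mu_j)\,d\Leb(x)\le\epsilon$. The lower and upper \emph{orders} of such a function $\sE$ are
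\[
\lord\sE=\liminf_{\epsilon\to0}\frac{\log\log\sE(\epsilon)}{-\log\epsilon},\qquad
\uord\sE=\limsup_{\epsilon\to0}\frac{\log\log\sE(\epsilon)}{-\log\epsilon}.
\]
We write $\ord\sE$ when they agree. Positive order implies super-polynomial growth.

There are two a priori restrictions. The first is \cite[Theorem 1.3]{BBo}: with $\dim$ denoting box dimension,
\begin{equation}\label{eq:upper}
\cA_x\subset\cP_f(K)\quad\Longrightarrow\quad\uord\sE_x\le\overline{\dim}\,K\le2 .
\end{equation}
The second concerns $\Jac(\mu)=\int\log|\det Df|\,d\mu$. For $\eta>0$ we have $\Leb\{|\det Df^n|\ge e^{\eta n}\}\le e^{-\eta n}$, so the Borel--Cantelli lemma gives
\begin{equation}\label{eq:area}
\cA_x\subset\{\mu\mid\Jac(\mu)\le0\}\quad\text{for Lebesgue almost every }x .
\end{equation}

\subsection{Historic behavior on wandering domains}

A \emph{wandering domain} is a non-empty connected open set whose forward iterates are pairwise disjoint. Developing a construction of Colli and Vargas \cite{CV}, Kiriki and Soma \cite{KS} found wandering domains without time averages for a dense subset of every Newhouse open set, for $2\le r<\infty$. Theorem A of \cite{KNS} strengthens this to
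\begin{equation}\label{eq:KNS}
\cA_x\supset(1-\zeta)\delta_p+\zeta\,\cP_f(\Lambda)
\end{equation}
for a horseshoe $\Lambda$, a fixed point $p$ and some $\zeta\in(0,1]$. Berger and Biebler \cite{BBi} obtained an inclusion of this type also for $r=\infty$ and $r=\omega$. They deduced that $\lord\sE_x$ is at least the unstable dimension of $\Lambda$, a number less than $1$. In an open set around the Colli--Vargas model, Kiriki, Li, Nakano, Soma and Vargas \cite{KLNSV} obtained $\cA_x=\cP_f(\Lambda)$ for finite $r$. The survey \cite{B26} records positivity of the order as the present state of the problem. When \eqref{eq:upper} can be an equality is asked in \cite[\S1.5]{KNS}.

\subsection{Main result}

A \emph{saddle} is a hyperbolic periodic point $q$ of saddle type. We denote its orbit by $O(q)$ and its periodic measure by $\mu_q$. It is \emph{dissipative} if $\Jac(\mu_q)<0$ and \emph{area-expanding} if $\Jac(\mu_q)>0$. A compact invariant set $K$ is \emph{area-contracting} if $\Jac<0$ on $\cP_f(K)$. We put
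\[
d^s(K)=\sup_\mu\frac{h(\mu)}{|\lambda^-(\mu)|},\qquad d^u(K)=\sup_\mu\frac{h(\mu)}{\lambda^+(\mu)} .
\]
Here $\mu$ runs over the ergodic measures on $K$ with entropy $h(\mu)>0$, their Lyapunov exponents are $\lambda^-(\mu)<0<\lambda^+(\mu)$, and $\sup\emptyset=0$.

A \emph{Newhouse open set} is an open set $\cO\subset\mathrm{Diff}^r(M)$ with a continuous family of dissipative saddles $p_f$, such that $O(p_f)$ has a homoclinic tangency for a dense set of $f\in\cO$. This includes the sets considered in \cite{KS,KNS}. Let $H_f$ be the homoclinic class of $p_f$, and set
\[
\cP_f=\overline{\{\mu_q\mid q\text{ is homoclinically related to }p_f\}},\qquad
\cP^-_f=\{\mu\in\cP_f\mid\Jac(\mu)\le0\}.
\]

\begin{mthm}\label{thm:A}
Let $2\le r\le\infty$. Every Newhouse open set $\cO\subset\mathrm{Diff}^r(M)$ has a dense subset $\mathcal D$ of $\mathcal C^\infty$ diffeomorphisms with the following property. Each $f\in\mathcal D$ has a wandering domain $D$ with $\diam f^n(D)\to0$ such that, for all $x\in D$,
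\[
\cA_x=\cP_f^-\qquad\text{and}\qquad\lord\sE_x\ge1+d^s(H_f)>1 .
\]
Moreover, for all $x\in D$:
\begin{enumerate}
\item if $p_f$ is homoclinically related to an area-expanding saddle, then $\ord\sE_x=2$;
\item if $H_f$ is area-contracting, then $\ord\sE_x=\dim H_f=1+d^s(H_f)<2$.
\end{enumerate}
\end{mthm}

By \eqref{eq:area}, $\cP_f^-$ is the largest part of $\cP_f$ that can be observed on a set of positive measure. By \eqref{eq:upper}, the orders in (1) and (2) are the largest possible for measures carried by $H_f$. The theorem gives \eqref{eq:KNS} for all basic sets $\Lambda\ni p_f$ at once, with $\zeta=1$ whenever $\Lambda$ is area-contracting. The upper bound in (2) is a special case of the following result.

\begin{mthm}\label{thm:B}
Every area-contracting compact invariant set $K$ of a $\mathcal C^\infty$ diffeomorphism of $M$ satisfies $\overline{\dim}\,K\le1+d^s(K)$.
\end{mthm}

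This resembles the Lyapunov dimension bound of Douady and Oesterl\'e \cite{DO}, with the entropy in place of the positive exponent.

\begin{rmk}
One might hope for order $2$ in every Newhouse open set, but this is false. Suppose that $f$ is $\mathcal C^\infty$, has topological entropy $h$, and satisfies $|\det Df|\le b<1$ on a trapping region. By Theorem \ref{thm:B} and Ruelle's inequality, every point of the region has $\uord\sE_x\le1+h/(h+|\log b|)$. For strongly dissipative H\'enon-like maps this bound tends to $1$. So $1$ is the best constant valid for all Newhouse open sets.
\end{rmk}

\subsection{Generic metric emergence}

Berger and Bochi \cite[Theorem D]{BBo} proved that $\uord\sE_\Leb=2$ generically in a certain open set. That set requires both area-contracting and area-expanding saddles (see \cite[\S2.6]{B26}). They left open whether the Newhouse phenomenon typically implies high emergence. We answer this positively in the Baire sense. Let $\cB(f)$ be the family of basic sets containing $p_f$, and put $\Delta(f)=\sup_{\Lambda\in\cB(f)}\dim\Lambda$.

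\begin{mthm}\label{thm:C}
Let $2\le r\le\infty$. For all $f$ in a residual subset of any Newhouse open set,
\[
\uord\sE_\Leb\ge\Delta(f)>1,
\]
and $\Delta(f)=2$ if $p_f$ is homoclinically related to an area-expanding saddle.
\end{mthm}

\begin{rmk}
Three questions are not settled here. If neither (1) nor (2) of Theorem \ref{thm:A} applies, we identify $\cA_x$ and bound the order from below, but have no matching upper bound; we do not know whether this case can persist on an open set. The analytic case is not covered. Finally, the question in \cite{KNS} whether $\mathcal D$ can be taken residual remains open for \emph{pointwise} emergence.
\end{rmk}

\section{Key definitions and outline of proof}

\subsection{Preliminary definitions and known results}

A \emph{basic set} is a compact, transitive, locally maximal hyperbolic set of saddle type. A single orbit is allowed. We use the following facts.

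\begin{itemize}
\item[(P1)] Two homoclinically related basic sets lie in a common basic set \cite{N79}. If $\Lambda$ is a basic set of a $\mathcal C^2$ surface diffeomorphism $f$, then periodic measures are dense in $\cP_f(\Lambda)$ \cite{Si}, and $\dim\Lambda=d^s(\Lambda)+d^u(\Lambda)$ varies continuously with $f$ (\cite{MM}, \cite[Chapter 4]{PT}).
\item[(P2)] A compact hyperbolic set has a neighborhood in which every finite $\delta$-pseudo-orbit, with $\delta$ small, is $C\delta$-shadowed by an orbit segment. The constant $C$ is independent of $\delta$ and of the length (cf.~\cite[\S1.2]{Pi}).
\item[(P3)] If a saddle orbit of a $\mathcal C^\infty$ surface diffeomorphism has a homoclinic tangency, then arbitrarily $\mathcal C^\infty$-small perturbations give it homoclinic tangencies of arbitrarily high order (\cite{GTS}; see also \cite[Theorem 1]{MT}).
\item[(P4)] If $f$ is $\mathcal C^\infty$, every ergodic measure $\mu$ of positive entropy on $H_f$ is homoclinically related to $p_f$ \cite[Theorem 2(2)]{BCS1}. By Katok's theorem (see \cite[\S2]{BCS1}), there are ergodic measures $\nu_n\to\mu$, carried by horseshoes homoclinically related to $\mu$, with $\liminf h(\nu_n)\ge h(\mu)$.
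\end{itemize}

By (P1), $\Delta$ is lower semicontinuous and
\begin{equation}\label{eq:Delta}
\Delta(f)=\sup_{\Lambda\in\cB(f)}d^s(\Lambda)+\sup_{\Lambda\in\cB(f)}d^u(\Lambda).
\end{equation}
Also by (P1), $\cP_f$ is convex and contains $\cP_f(\Lambda)$ for all $\Lambda\in\cB(f)$. Mixing with $\mu_{p_f}$ then shows that $\cP_f^-$ is the closure of the set of measures $\mu_q$ with $q$ \emph{dissipative} and related to $p_f$.

The top exponent of $f^{-1}$ is upper semicontinuous in the measure. Hence $\limsup|\lambda^-(\nu_n)|\le|\lambda^-(\mu)|$ in (P4), and
\begin{equation}\label{eq:ds}
\sup_{\Lambda\in\cB(f)}d^s(\Lambda)=d^s(H_f)\qquad\text{if $f$ is $\mathcal C^\infty$}.
\end{equation}

\subsection{Homoclinic bands}

\begin{dfn}
Let $q$ be a saddle of a $\mathcal C^\infty$ diffeomorphism $f$, and let $I\subset W^s(O(q))\cap W^u(O(q))$ be a compact arc. Put $\Omega(I)=O(q)\cup\bigcup_{n\ne0}f^n(I)$, a compact set. The pair $(I,V)$ is a \emph{band} of $q$ if $V$ is an open neighborhood of $I$ with $\overline V\cap\Omega(I)=\emptyset$. A \emph{perturbation of $f$ in} a set $B$ is a map $h\circ f$, where $h$ is a $\mathcal C^\infty$ diffeomorphism with compact support in $B$.
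\end{dfn}

After a perturbation in $V$, the arc $I$ still lies in $W^s(O(q))$, and $h(I)$ lies in $W^u(O(q))$. Let $\cO_{\mathrm{mix}}\subset\cO$ be the open set on which $p_f$ is related to an area-expanding saddle.

\begin{prop}\label{prop:thick}
Every non-empty open set $\mathcal U\subset\cO$ contains a $\mathcal C^\infty$ map $f$ for which $p_f$ has a band $(I,V)$ such that all small perturbations $g$ of $f$ in $V$ satisfy $\sup_{\cB(g)}d^u=1$. If $\mathcal U\subset\cO_{\mathrm{mix}}$, one can also require $\sup_{\cB(g)}d^s=1$.
\end{prop}

\begin{thm}\label{thm:wand}
Let $f\in\cO$ be $\mathcal C^\infty$, and let $(I,V)$ be a band of $p_f$. Arbitrarily $\mathcal C^\infty$-close to $f$ there is a perturbation $g$ in $V$ with a wandering domain $D$ such that $\diam g^n(D)\to0$ and $\cA_x=\cP_g^-$ for all $x\in D$.
\end{thm}

The next statement is \cite[Theorem A]{BBo} in the conservative case. The general case was left open in \cite[\S1.5]{KNS}.

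\begin{prop}\label{prop:cover}
Every non-trivial basic set $\Lambda$ of a $\mathcal C^2$ surface diffeomorphism satisfies $\ord N(\cdot,\cP_f(\Lambda))=\dim\Lambda$.
\end{prop}

\subsection{Plan of the proof}

We deduce Theorem \ref{thm:A} from these statements and Theorem \ref{thm:B}. Let $\mathcal U$ be a non-empty open subset of $\cO_{\mathrm{mix}}$ or of $\cO\setminus\overline{\cO_{\mathrm{mix}}}$. Proposition \ref{prop:thick}, followed by Theorem \ref{thm:wand}, gives a $\mathcal C^\infty$ map $f\in\mathcal U$ with a wandering domain on which $\cA_x=\cP_f^-$. By \eqref{eq:Delta} and \eqref{eq:ds}, it satisfies $\Delta(f)=1+d^s(H_f)$. Since $\cB(f)$ has non-trivial elements, $d^s(H_f)>0$.

For $\Lambda\in\cB(f)$ and small $\zeta>0$, the set $\cP_f^-$ contains $(1-\zeta)\mu_{p_f}+\zeta\cP_f(\Lambda)$. This is a copy of $\cP_f(\Lambda)$ with distances multiplied by $\zeta$. So Proposition \ref{prop:cover} and \eqref{eq:upper} give
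\[
1+d^s(H_f)=\Delta(f)\le\lord\sE_x\le\uord\sE_x\le\overline{\dim}\,H_f .
\]
In case (1) we have $d^s(H_f)=1$, so the order is $2$. In case (2), Theorem \ref{thm:B} turns all the inequalities into equalities, and also $\underline{\dim}\,H_f\ge\Delta(f)$. Moreover, in this case there is $\kappa>0$ with $\Jac\le-\kappa$ on $\cP_f(H_f)$. Then $|\lambda^-|\ge\lambda^++\kappa\ge h+\kappa$, and $d^s(H_f)<1$. This proves Theorem \ref{thm:A}.

Proposition \ref{prop:thick} is proved in Section \ref{s:pre}, Theorem \ref{thm:wand} in Section \ref{s:wand}, and Theorems \ref{thm:B} and \ref{thm:C} in Sections \ref{s:dim} and \ref{s:gen}. Proposition \ref{prop:cover} is proved in Appendix \ref{s:app}.

\section{Preliminary}\label{s:pre}

Creating horseshoes of large dimension from an interval of tangencies goes back to \cite{DN}, and the rescaling \eqref{eq:return} below is of the type used in \cite{GTS}. We give proofs because we must know where the new orbits lie.

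Call a saddle \emph{non-resonant} if the ratio of its exponents is irrational. By Sternberg's theorem \cite{St}, a non-resonant saddle of a $\mathcal C^\infty$ map is $\mathcal C^\infty$-linearizable.

\begin{lem}\label{lem:prep}
Let $f_0\in\cO$ and $\Lambda_0\in\cB(f_0)$. Arbitrarily close to $f_0$ there is a $\mathcal C^\infty$ map $f$ with the following properties. The continuation $\Lambda$ of $\Lambda_0$ has only non-resonant periodic points, and $p_f$ has a band $(I,V)$ with $\overline V\cap\Lambda=\emptyset$.
\end{lem}

\begin{proof}
Approximate $f_0$ by a map with a tangency, smooth it, and restore the tangency by a small local translation and rotation. Given $n$, by (P3) we may assume that, in a chart, an arc of $W^s$ is $\{y=0\}$ and an arc of $W^u$ is the graph of $\varphi(x)=O(x^{n+1})$. Let $\chi$ be a bump function equal to $1$ near $0$. Compose with
\[
(x,y)\mapsto\big(x,\,y-\chi(x/\rho)\chi(y/\rho)\varphi(x)\big).
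\]
This map is $O(\rho)$-close to the identity in $\mathcal C^n$, and it creates an arc $I\subset W^s\cap W^u$. As $n$ is arbitrary, the perturbation is as small as we like in $\mathcal C^\infty$.

Near a saddle, take coordinates whose axes are its local invariant manifolds. Composing with $(x,y)\mapsto(x,(1+t\chi(x,y))y)$, where $\chi$ has small support and $t$ is small, preserves both axes. It multiplies the unstable multiplier by $1+t$. We thus make $p_f$ non-resonant and keep $I\subset W^s\cap W^u$.

Shorten $I$ so that it misses $\Omega(I)$. It also misses $\Lambda$, because it consists of tangencies of $p_f\in\Lambda$. So we can choose $V$. Finally, treat the other periodic orbits of $\Lambda$ one after another in the same way. At each step, use a support that avoids $\overline V\cup\Omega(I)$ and the orbits already treated, and take $t$ so small that the process converges in $\mathcal C^\infty$.
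\end{proof}

Let $q$ be a dissipative non-resonant saddle with a band $(I,V)$, and let $\ell$ be twice its period. In a linearizing chart $(X,Y)$ at $q$ we have $f^\ell(X,Y)=(\lambda X,\sigma Y)$, with $0<\lambda<1<\sigma$ and $\lambda\sigma<1$. Choose large $a,b$ such that $f^a(I)\subset\{Y=0\}$ and $f^{-b}(I)=\{0\}\times J$. We may assume $J\subset(0,\infty)$. After shrinking $V$, the functions $u=Y\circ f^{-b}$ and $y=Y\circ f^a$ are coordinates on $V$, in which $I=J\times\{0\}$.

Put $T_n=a+n\ell+b$. For $u,v\in J$, the map $f^{a+n\ell}$ sends $(u,\sigma^{-n}v)$ to a point of the linearizing chart with $Y=v$ and $X=O(\lambda^n)$ in $\mathcal C^1$. Hence, for large $n$,
\begin{equation}\label{eq:return}
f^{T_n}(u,\sigma^{-n}v)=(v,\rho_n(u,v)),\qquad\|\rho_n\|_{\mathcal C^1(J\times J)}\le C\lambda^n .
\end{equation}
The intermediate iterates are $o(1)$-close to $\Omega(I)$, so they avoid $\overline V$.

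The \emph{column} over $J'\subset J$ is the part of $V$ where $u\in J'$. Fix a bump function $\chi$ with small support, equal to $1$ near $0$. For a small $\psi\in\mathcal C_c^\infty(\operatorname{int}J)$ put
\[
h_\psi(u,y)=(u,\,y+\chi(y)\psi(u)).
\]
If an orbit meets $V$ only in one column, then perturbations in disjoint columns change neither the orbit nor the derivative along it. Constructions in disjoint columns can therefore be superposed.

\begin{lem}\label{lem:create}
Let $q$ and $(I,V)$ be as above, let $J'\subset\operatorname{int}J$ be an interval, and let $\eta>0$. Each of the following can be obtained by an arbitrarily small perturbation $h\circ f$ in the column over $J'$:
\begin{enumerate}
\item[(a)] a basic set homoclinically related to $q$, with $d^u>1-\eta$;
\item[(b)] a sink $s$ with $d(\mu_s,\mu_q)<\eta$, whose basin contains a neighborhood of a point of $h(I)$.
\end{enumerate}
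In (a), the basic set and two orbits realizing the relation lie in the union of the column and a prescribed neighborhood of $\Omega(I)$. In (b), the same holds for the forward orbit of the neighborhood.
\end{lem}

\begin{proof}
Fix $\varphi\in\mathcal C^\infty_c(\operatorname{int}J')$ and take $h=h_\psi$ with $\psi=\sigma^{-n}\varphi$. In the coordinates $(u,v)=(u,\sigma^ny)$, the return map is
\[
R_n(u,v)=\big(v,\ \varphi(v)+\sigma^n\rho_n(u,v)\big).
\]
It converges in $\mathcal C^1$ to $(u,v)\mapsto(v,\varphi(v))$. In these coordinates $I=\{v=0\}$, and $h(I)$ is the graph of $\varphi$.

(a) Take an interval $J_0\subset\operatorname{int}J'$, a small $\theta>0$, and disjoint compact intervals $J_1,J_2,J_3\subset\operatorname{int}J_0$ with $|J_1|=|J_2|=|J_0|/(2+\theta)$. Let $\varphi$ be affine near $J_1$ and near $J_2$, and map each of them onto $J_0$. On $J_3$, let $\varphi$ change sign and have non-zero derivative.

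For large $n$, the map $R_n$ has a horseshoe with two branches in $J_0\times J_0$. Its entropy is $\log2$ and its unstable exponents are $\log(2+\theta)+o(1)$. So it generates a basic set with $d^u>1-\eta$ if $\theta$ is small.

The local stable manifolds of the horseshoe are nearly horizontal graphs over $J_0$, and $h(I)$ crosses them transversally near $u\in J_1$. Its local unstable manifolds are $\mathcal C^1$-close to the graphs of $\varphi|_{J_1}$ and $\varphi|_{J_2}$. The part of such a manifold with $v\in J_3$ has an image $\mathcal C^1$-close to the graph of $\varphi|_{J_3}$, and this image crosses $I$ transversally. This gives the relation.

(b) Take $c\in\operatorname{int}J'$ and let $\varphi\equiv c$ near $c$. For large $n$, the map $R_n$ sends a small square centered at $(c,c)\in h(I)$ into itself, and $R_n^2$ is a contraction there. The resulting sink has period $T_n$, and its measure tends to $\mu_q$.

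In both cases, the location of the orbits follows from the sentence after \eqref{eq:return}.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $f,\Lambda,(I,V)$ be as in Lemma \ref{lem:prep}, and let $q\in\Lambda$ be periodic. After an arbitrarily small perturbation in a given column, $q$ has a band $(I',V')$ such that $V'$ lies in that column and $\Omega(I')\cap\overline V=\emptyset$.
\end{lem}

\begin{proof}
If $q\in O(p_f)$, take a subarc of $I$. Otherwise, choose heteroclinic orbits in $\Lambda$ from $p_f$ to $q$ and from $q$ to $p_f$. The $\mathcal C^\infty$ inclination lemma, applied along them, gives arcs $\gamma^s\subset W^s(O(q))$ and $\gamma^u\subset W^u(O(q))$ arbitrarily $\mathcal C^\infty$-close to $I$. The positive iterates of $\gamma^s$ and the negative iterates of $\gamma^u$ stay in a small neighborhood of $\Omega(I)\cup\Lambda$, hence away from $\overline V$. A small $h_\psi$ supported in the column pushes a subarc of $\gamma^u$ onto a subarc $I'$ of $\gamma^s$.
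\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:thick}]
Apply Lemma \ref{lem:prep} in $\mathcal U$. If $\mathcal U\subset\cO_{\mathrm{mix}}$, use (P1) to choose $\Lambda$ containing an area-expanding saddle $q$. Take disjoint compact intervals $J^0,J^1,J^2\subset\operatorname{int}J$.

Apply Lemma \ref{lem:create}(a) to $p_f$ with $\eta=1/n$, $n\ge1$, over pairwise disjoint subintervals of $J^1$. Take these perturbations so small that their superposition is $\mathcal C^\infty$ and close to $f$.

In the mixed case, use Lemma \ref{lem:transfer} over $J^2$ to give $q$ a band $(I',V')$. The saddle $q$ is dissipative for the inverse map, so the same construction applies to the inverse map in $V'$. Since $(h\circ f^{-1})^{-1}$ is conjugate by $h$ to $h^{-1}\circ f$, a small perturbation in $V'$ produces basic sets related to $q$ with $d^s\to1$.

None of these basic sets and connecting orbits meets the column over $J^0$, and neither does $\Lambda$. The required band consists of a subarc of $I$ and the column over $\operatorname{int}J^0$. The conclusion follows from (P1), since $d^s,d^u\le1$ by Ruelle's inequality.
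\end{proof}

\section{Proof of Theorem \ref{thm:wand}}\label{s:wand}

As in \cite{CV,KS}, we join infinitely many orbit segments by perturbations with disjoint supports. Here we prescribe the derivative at each junction as well as the position. This makes the derivative along the resulting orbit a nearly conformal contraction, so that no distortion estimates or strong dissipation are needed.

Write $p=p_f$. Take a chart $(-2,2)^2\subset V$ whose horizontal axis lies in $I$. The statement does not depend on the metric, so we assume that the metric is Euclidean on $[-\frac32,\frac32]^2$. Put
\[
x_k=(1/k,0),\qquad x_\infty=(0,0),\qquad\epsilon_k=\exp(-k^{1/3}).
\]
The closed discs $B_k$ with center $x_k$ and radius $1/(4k^2)$ are pairwise disjoint. Let $W_k=\{x_\infty\}\cup\bigcup_{j\ge k}B_j$, a compact set.

\subsection{Blocks}

\begin{dfn}
A \emph{$k$-block} of a diffeomorphism $F$ is an orbit segment $z_0,\dots,z_m$ with the following properties.
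\begin{itemize}
\item[(B1)] $|z_0-x_k|\le\epsilon_k$, $|z_m-x_{k+1}|\le\epsilon_k$, and $z_1,\dots,z_{m-1}\notin W_k$.
\item[(B2)] $DF^m(z_0)=R'AR^{-1}$, where $A=\left(\begin{smallmatrix}0&U\\S&0\end{smallmatrix}\right)$ and $R,R'$ are $\epsilon_k$-close to the identity.
\item[(B3)] $m\le k^{5/4}$, $\ \big|\log|U/S|-k\big|\le k^{2/3}$, and $\log|US|\le-k^{3/4}$.
\end{itemize}
A \emph{cycle} of $F$ is a set $\Gamma=O(p)\cup O(q)\cup O(z)\cup O(z')$, where $q\notin O(p)$ is a dissipative saddle and $z,z'$ are transverse heteroclinic points from $O(p)$ to $O(q)$ and back. We also allow the trivial cycle $\Gamma=O(p)$, with $q=p$.
\end{dfn}

A cycle is a compact hyperbolic set, and being a cycle depends only on the germ of $F$ along it. There are at most countably many cycles.

\begin{lem}\label{lem:block}
Let $F$ be a perturbation of $f$ in $V\setminus W_j$, and let $\Gamma$ be a cycle of $F$ disjoint from $W_j$. For all large $k$, the map $F$ has a $k$-block with $z_1,\dots,z_{m-1}\notin W_j$. The empirical measures of these blocks tend to $\mu_q$ as $k\to\infty$.
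\end{lem}

\begin{proof}
Let $\hat F$ be the map induced by $F$ on the compact manifold of triples $(w,E,E')$, where $E,E'$ are lines in $T_wM$. For $w\in\Gamma$ put $\hat w=(w,E^s_w,E^u_w)$. The set $\hat\Gamma$ of these points is hyperbolic for $\hat F$. Indeed, $D\hat F$ is block triangular along it, and its diagonal blocks are $DF$, an expansion in the variable $E$, and a contraction in the variable $E'$.

Let $e_1,e_2$ be the coordinate vectors. For $x\in[0,1/j]\times\{0\}$ close to $x_\infty$, the $F$-orbit of $x$ is its $f$-orbit. The triples $x^+=(x,\mathbb Re_1,\mathbb Re_2)$ form a compact subset of the stable manifold of $O(\hat p)$, and the triples $x^-=(x,\mathbb Re_2,\mathbb Re_1)$ form a compact subset of its unstable manifold.

Put $t=\lfloor\sqrt k\rfloor$, and choose $n$ with $n(\lambda^+(\mu_q)-\lambda^-(\mu_q))=k+O(1)$. Concatenate the following orbit segments of $\hat F$:
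\begin{itemize}
\item the first $t$ steps of the orbit of $x_k^+$;
\item the orbit of $\hat z$ from time $-t$ to time $t$;
\item $n$ steps along $O(\hat q)$;
\item the orbit of $\hat z'$ from time $-t$ to time $t$;
\item the last $t$ steps of the orbit arriving at $x_{k+1}^-$.
\end{itemize}
For the trivial cycle, omit the second and fourth segments. Change the lengths by bounded amounts so that the phases along $O(p)$ and $O(q)$ match. The result is a pseudo-orbit of length $m=n+O(t)$ with jumps $O(e^{-ct})$, where $c>0$.

Apart from a bounded number of initial and final steps, it lies in the neighborhood of $\hat\Gamma$ given by (P2). Shadow that part and extend the shadowing orbit over the remaining steps. We obtain an orbit $(z_i,E_i,E'_i)$, $0\le i\le m$, at distance $O(e^{-ct})=o(\epsilon_k)$ from the pseudo-orbit. The intermediate base points of the pseudo-orbit lie in the compact set $\Omega(I)\cup\Gamma$, which misses $W_j$. This gives (B1) and $z_1,\dots,z_{m-1}\notin W_j$.

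Let the columns of $R$ be unit vectors spanning $E_0,E_0'$, and let those of $R'$ be unit vectors spanning $E'_m,E_m$, all close to $e_1,e_2$ respectively. Then (B2) holds. The numbers $\log|S|$ and $\log|U|$ are Birkhoff sums of the smooth functions $\log\|DF|_E\|$ and $\log\|DF|_{E'}\|$. Therefore
\[
\log|S|=n\lambda^-(\mu_q)+O(\sqrt k),\qquad\log|U|=n\lambda^+(\mu_q)+O(\sqrt k).
\]
Since $q$ is dissipative, (B3) holds for large $k$. The last assertion follows from $n/m\to1$.
\end{proof}

\subsection{Joining the blocks}

Fix a large $k_0$. We choose blocks $z^k_0,\dots,z^k_{m_k}$ for $k\ge k_0$ inductively, with matrices $R_k,A_k,R_k'$. The $k$-th one is a $k$-block of
\[
F_k=h_{k-1}\circ\dots\circ h_{k_0+1}\circ f\qquad(F_{k_0}=F_{k_0+1}=f),
\]
where $h_k$ is defined as follows once the blocks $k-1$ and $k$ are chosen. Let $a_k$ be the affine map with linear part $R_k(R'_{k-1})^{-1}$ that sends $z^{k-1}_{m_{k-1}}$ to $z^k_0$. Cutting off $a_k-\mathrm{id}$ gives a map $h_k$ supported in $B_k$, equal to $a_k$ on the concentric disc of half the radius, with
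\[
\|h_k-\mathrm{id}\|_{\mathcal C^n}\le C_nk^{2n}\epsilon_{k-1}\qquad(n\ge1).
\]
These bounds are summable in $k$. So, whichever blocks are chosen, $g=\lim F_k$ is a perturbation of $f$ in $V$, and it is $\mathcal C^\infty$-close to $f$ if $k_0$ is large. The point $x_\infty$ remains homoclinic to $O(p)$ for $g$. By (B1) and (B2),
\begin{equation}\label{eq:join}
g^{m_k}(z^k_0)=z_0^{k+1},\qquad Dg^{m_k}(z_0^k)=R_{k+1}A_kR_k^{-1}.
\end{equation}
Put $N_k=\sum_{k_0\le j<k}m_j$. By (B3), $m_k\ge k/C$ for a uniform constant $C$. Hence $m_k/N_k\to0$.

\begin{lem}\label{lem:contract}
A small disc $D$ around $z_0^{k_0}$ is a wandering domain of $g$, and $\diam g^n(D)\to0$.
\end{lem}

\begin{proof}
Let $P_k=A_{k-1}\cdots A_{k_0}$. This matrix is diagonal or antidiagonal. Put $\Theta_k=-\log|\det P_k|$. By (B3), $\Theta_k\ge ck^{7/4}$ for large $k$, and
\[
\Big|\log\frac{|P_ke_1|}{|P_ke_2|}\Big|=\Big|\sum_{k_0\le j<k}(-1)^j\log|U_j/S_j|\Big|=O(k^{5/3}).
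\]
So both singular values of $P_k$ are $\exp(-\Theta_k/2+O(k^{5/3}))$. Also $\Theta_{k+1}-\Theta_k=O(m_k)$.

Write points near $z_0^k$ as $z_0^k+R_kv$. By \eqref{eq:join} and the chain rule, there is $C$ such that $g^{m_k}$ takes the form
\[
v\mapsto A_kv+Q_k(v),\qquad|Q_k(v)|\le e^{Cm_k}|v|^2\quad\text{for }|v|\le e^{-Cm_k}.
\]
Along an orbit $(v_k)$ of these maps put $w_k=P_k^{-1}v_k$. Then
\[
|w_{k+1}-w_k|\le\|P_{k+1}^{-1}\|\,e^{Cm_k}\|P_k\|^2|w_k|^2\le\exp\big(-\Theta_k/2+O(k^{5/3})\big)|w_k|^2 .
\]
The coefficients on the right are summable, and $\|P_k\|e^{Cm_k}$ is bounded. So, if $\rho$ is small and $|w_{k_0}|<\rho$, induction shows that all $v_k$ are defined and $|w_k|\le2\rho$. Consequently $\diam g^n(D)\le\exp(-\Theta_k/2+O(k^{5/3}))$ for $N_k\le n\le N_{k+1}$, and this tends to $0$.

Suppose that $g^i(D)$ meets $g^j(D)$ for some $i<j$. Since the diameters tend to $0$, every point in the $\omega$-limit set of $z_0^{k_0}$ is then fixed by $g^{j-i}$. But this set contains the non-periodic point $x_\infty$.
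\end{proof}

\subsection{Choice of the blocks}

We must visit all cycles of $g$, although $g$ is not known in advance. Call $\Gamma$ \emph{available at step $j$} if it is a cycle of $F_j$ disjoint from $W_j$. Such a cycle is available at all later steps and is a cycle of $g$. Moreover, for large $k$, the $k$-blocks that Lemma \ref{lem:block} provides for $F_j$ are also $k$-blocks of $F_k$, whatever $h_j,\dots,h_{k-1}$ are.

Conversely, a cycle of $g$ does not contain $x_\infty$, because its non-periodic points are not homoclinic to $O(p)$. Hence it is available at all large steps.

We proceed in stages. Stage $i$ consists of the steps $\kappa_i\le k<\kappa_{i+1}$. It uses blocks from a single cycle $\Gamma_i$, with saddle $q_i$, whose empirical measures are $1/i$-close to $\mu_{q_i}$. Let $\Gamma_1$ be the trivial cycle, and let $\kappa_1=k_0$ be large enough for it.

Fix a map $i\mapsto(\alpha(i),\beta(i))$ with $\alpha(i)\le i$ that takes every value in $\mathbb N^2$ infinitely often. At step $\kappa_i$, list the available cycles in a sequence, with repetitions if necessary. Let $\Gamma_{i+1}$ be the $\beta(i)$-th cycle in the list made at step $\kappa_{\alpha(i)}$. Continue stage $i$ up to a step $\kappa_{i+1}>\kappa_i$ so large that $N_{\kappa_{i+1}}>iN_{\kappa_i}$ and that $\Gamma_{i+1}$ provides $k$-blocks of the required accuracy for all $k\ge\kappa_{i+1}$. Every cycle of $g$ is then used in infinitely many stages.

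Let $x=z_0^{k_0}$. At the end of stage $i$, its empirical measure is $O(1/i)$-close to $\mu_{q_i}$. Thus $\cA_x$ contains $\mu_q$ for every dissipative saddle $q$ of $g$ related to $p$, and so $\cA_x\supset\cP_g^-$. On the other hand, $m_k/N_k\to0$ implies that the distance from $\delta_x^n$ to the convex hull of the $\mu_{q_i}$ tends to $0$. As $\cP^-_g$ is closed and convex, $\cA_x=\cP_g^-$. By Lemma \ref{lem:contract}, all points of $D$ have the same set $\cA_x$. This proves Theorem \ref{thm:wand}.

\section{Proof of Theorem \ref{thm:B}}\label{s:dim}

We iterate the lines of a fine grid backwards. The tools are Yomdin's theory \cite{Yo}, in the form given to it by Burguet \cite{Bu}, and an idea of Buzzi, Crovisier and Sarig \cite{BCS2}: a curve creates no entropy while it recovers from a contraction. We encode this idea in an extension of the dynamics.

\subsection{Bounded curves}

Embed $M$ in a Euclidean space and use the induced metric. Fix an integer $m\ge2$. A regular smooth curve $\gamma$ in $M$ is \emph{bounded} on a compact interval $T$ if
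\[
|T|^{j-1}\max_T|\gamma^{(j)}|\le\tfrac12\min_T|\gamma'|\qquad(2\le j\le m).
\]
Its \emph{size} on $T$ is $|T|\max_T|\gamma'|$. Boundedness passes to subintervals, and it implies
\begin{equation}\label{eq:bounded}
\max_T|\gamma'|\le\tfrac32\min_T|\gamma'|,\qquad|\gamma(\tau)-\gamma(\tau')|\ge\tfrac12|\tau-\tau'|\max_T|\gamma'| .
\end{equation}
The following is a crude form of Burguet's reparametrization lemma.

\begin{lem}\label{lem:rep}
There is a constant $C_m$ with the following property. Let $g$ be a $\mathcal C^\infty$ diffeomorphism with $\|Dg^{\pm1}\|\le L$, where $L\ge2$. There is $\delta>0$ such that, if $\gamma$ is bounded of size at most $\delta$ on $T$, then $T$ splits into at most $A=C_mL^{2/(m-1)}\log L$ intervals on which $g\circ\gamma$ is bounded.
\end{lem}

\begin{proof}
Rescale $T$ to $[0,1]$, and put $v=\min|\gamma'|$ and $w=(g\circ\gamma)'$. Then $v/L\le|w|\le\frac32Lv$. By the chain rule, $|w^{(m-1)}|\le Lv/2+C(g,m)v^2\le Lv$ if $\delta$ is small.

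Split $[0,1]$ into $\lceil(10L^2)^{1/(m-1)}\rceil$ equal intervals. On each of them, $w$ is within $v/(10L)$ of a polynomial $P$ of degree at most $m-2$. If $|P|$ is not constant, cut the interval at the points where $|P|=2^iv/(2L)$, $i\ge0$. There are $O(m\log L)$ such points.

On each resulting interval, of length $a$ say, we have $z\le|P|\le2z$ for some $z\ge v/(2L)$. Hence $0.8z\le|w|\le2.2z$ and $a^{m-1}|w^{(m-1)}|\le z$ there. The Landau--Kolmogorov inequalities give $a^j|w^{(j)}|\le C'_mz$ for $1\le j\le m-1$. A final subdivision into $\lceil3C'_m\rceil$ equal parts makes $g\circ\gamma$ bounded.
\end{proof}

\subsection{An extension of the dynamics}

Let $L_0\ge2$ bound $\|Df^{\pm1}\|$. Put $g=f^{-\ell}$ and $L=L_0^\ell$, where $\ell$ will be chosen later, and take $A,\delta$ from Lemma \ref{lem:rep}. Let $Y$ be the one-point compactification of $\mathbb PTM\times[0,\infty)$, with any compatible metric. With $\varphi(x,E)=\log\|Dg|_E\|$, define
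\[
G(x,E,a)=\big(g(x),\,Dg(E),\,(a-\varphi(x,E))^+\big),\qquad e(x,E,a)=(\varphi(x,E)-a)^+ ,
\]
and $G(\infty)=\infty$, $e(\infty)=0$. Both $G$ and $e$ are continuous on $Y$. We call $a$ the \emph{depth}. Away from $\infty$ we have $a\circ G-a=e-\varphi$.

For a curve $\gamma$, put $y_\tau=(\gamma(\tau),\mathbb R\gamma'(\tau),0)$ and $s_i(\tau)=\log|(g^i\circ\gamma)'(\tau)|$. By induction on $k$,
\begin{equation}\label{eq:depth}
a(G^ky_\tau)=\max_{0\le i\le k}s_i(\tau)-s_k(\tau),\qquad\sum_{i<k}e(G^iy_\tau)=\max_{0\le i\le k}s_i(\tau)-s_0(\tau).
\end{equation}
Choose $\delta'>0$ such that two $\delta'$-close points of $Y$ of depth at most $1$ have $\delta$-close base points.

\begin{lem}\label{lem:count}
Let $\gamma$ be bounded of size at most $\delta$ on $T$. Let $X\subset T$ be such that $\{G^iy_\tau\mid\tau\in X\}$ has diameter at most $\delta'$ for $0\le i\le k$. Then $X$ is covered by at most $(6A)^k$ intervals on which $\gamma,g\circ\gamma,\dots,g^k\circ\gamma$ are all bounded of size at most $\delta$.
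\end{lem}

\begin{proof}
We pass from $i$ to $i+1$. Split an interval obtained at step $i$ into at most $A$ intervals $T'$ on which $g^{i+1}\circ\gamma$ is bounded, of size $v$ say. If $v\le\delta$, keep $T'$. Otherwise cut $T'$ into $\lceil v/\delta\rceil$ equal parts. On each part the size is at most $\delta$, and each part has length at least $\delta|T'|/(2v)$.

In this second case, \eqref{eq:bounded} gives, for $\tau\in T'$ and $j\le i$,
\[
|(g^{i+1}\circ\gamma)'(\tau)|\ge\frac{2\delta}{3|T'|}\ge\tfrac23|(g^j\circ\gamma)'(\tau)| .
\]
By \eqref{eq:depth}, $G^{i+1}y_\tau$ has depth less than $1$. So $g^{i+1}(\gamma(X\cap T'))$ has diameter at most $\delta$. By \eqref{eq:bounded}, $X\cap T'$ has diameter at most $2\delta|T'|/v$. It therefore meets at most $6$ parts, and we keep only those.
\end{proof}

\begin{lem}\label{lem:entropy}
Let $Y_K\subset Y$ consist of $\infty$ and the points with base point in $K$. Every $G$-invariant probability measure $\nu$ on $Y_K$ satisfies $h(G,\nu)\le d^s(K)\int e\,d\nu$.
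\end{lem}

\begin{proof}
By ergodic decomposition we may assume that $\nu$ is ergodic. The case $\nu=\delta_\infty$ is trivial, so let $\nu(\{\infty\})=0$. Regard $\nu$ as a measure on $\mathbb PTM\times[0,\infty]$, and let $\mu$ be its projection to $K$. The fiber maps are circle homeomorphisms in $E$ and monotone interval maps in $a$, so the fibers have zero topological entropy. By the Ledrappier--Walters formula \cite{LW}, $h(G,\nu)=h(g,\mu)$. As $e\ge0$, we may assume that this entropy is positive.

The function $a$ is finite almost everywhere, and $a\circ G-a$ is bounded. By the theorems of Birkhoff and Poincar\'e, $\int(a\circ G-a)\,d\nu=0$. Hence $\int\varphi\,d\nu=\int e\,d\nu\ge0$. By the theorems of Birkhoff and Oseledets, $\int\varphi\,d\nu$ is a Lyapunov exponent of $(g,\mu)$. By Ruelle's inequality one exponent is positive and the other is negative, so it is the positive one.

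The measure $\bar\mu=\frac1\ell\sum_{i<\ell}f^i_*\mu$ is $f$-ergodic. We have found that $\int e\,d\nu=\ell|\lambda^-(\bar\mu)|$ and $h(G,\nu)=\ell h(\bar\mu)$. The lemma follows from the definition of $d^s(K)$.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm:B}}

Since $K$ is area-contracting, there are $\kappa,c_0>0$ and a neighborhood $U$ of $K$ such that $|\det Df^{-n}(x)|\ge c_0e^{\kappa n}$ whenever $x,\dots,f^{-n}(x)\in U$. Suppose that $\overline{\dim}\,K>1+t$ with $t>d^s(K)$. We have
\[
\log(6A)=\frac{2\ell\log L_0}{m-1}+\log(6C_m\ell\log L_0).
\]
So we can fix first $m$ and then $\ell$ such that
\begin{equation}\label{eq:choice}
\log(6A)<(t-d^s(K))\kappa\ell/3 .
\end{equation}
From now on, constants may depend on $m$ and $\ell$, but not on $\epsilon$.

There are a closed square inside a chart and a sequence $\epsilon\to0$ such that at least $\epsilon^{-1-t}$ cells of the $\epsilon$-grid of this square meet $K$. Parametrize the grid lines by the coordinates. Cut them into $O(1/\epsilon)$ curves in total, each bounded and of size at most $\delta$. Put $\rho=1/\log(1/\epsilon)$.

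For a cell $Q$ meeting $K$, let $n(Q)$ be the first $n$ with $\diam g^n(Q)\ge\rho$. Up to that time the backward $f$-orbit of $Q$ stays within $L\rho$ of $K$, hence in $U$. Its area grows exponentially, so
\[
n(Q)\le\frac{3\log(1/\epsilon)}{\kappa\ell}\qquad\text{for small }\epsilon .
\]
The disc $g^{n(Q)}(Q)$ has diameter at most $L\rho$, so it lies in a $2$-bi-Lipschitz chart. A compact planar set has the same diameter as its boundary. Thus some side of $Q$ has an image of length at least $\rho/16$. This side contains a point $\gamma(\tau)$ of one of our curves with $s_{n(Q)}(\tau)\ge\log(\rho/16\epsilon)$. Let $k\le n(Q)$ be the first time at which $s_k(\tau)\ge\log(\rho/16\epsilon)$.

There are $O(1/\epsilon)$ curves and $O(\log(1/\epsilon))$ values of $k$, and a parameter interval of length $\epsilon$ serves only boundedly many cells. By the pigeonhole principle, we find one curve $\gamma$, one time $k$, and an $\epsilon$-separated set $X$ of such parameters with $\#X\ge\epsilon^{-t+o(1)}$. For $\tau\in X$, the base points of $y_\tau,\dots,G^ky_\tau$ lie within $L\rho$ of $K$. By \eqref{eq:depth},
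\begin{equation}\label{eq:sum}
\sum_{i<k}e(G^iy_\tau)=\log(\rho/\epsilon)+O(1)=(1+o(1))\log(1/\epsilon).
\end{equation}
In particular $k\to\infty$, and along a subsequence $k^{-1}\log(1/\epsilon)$ tends to a finite limit $b\ge\kappa\ell/3$.

An interval that meets $X$, and on which $g^k\circ\gamma$ has size at most $\delta$, has length $O(\epsilon/\rho)$. It contains $O(1/\rho)$ points of $X$. Let $Z$ be a maximal $(k+1,\delta'/2)$-separated subset of $\{y_\tau\mid\tau\in X\}$. Lemma \ref{lem:count}, applied to the Bowen balls around the points of $Z$, gives
\[
\#Z\ge(6A)^{-k}\epsilon^{-t+o(1)} .
\]

Let $\nu$ be a limit point of the measures $\frac1{(k+1)\#Z}\sum_{y\in Z}\sum_{i\le k}\delta_{G^iy}$. It is invariant and is carried by $Y_K$. By \eqref{eq:sum}, $\int e\,d\nu=b$. By Misiurewicz's lemma \cite[Lemma 4.5.2]{KH}, the entropy of such a limit is at least the exponential growth rate of the separated sets. Together with Lemma \ref{lem:entropy}, this gives
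\[
tb-\log(6A)\le h(G,\nu)\le d^s(K)\,b .
\]
This contradicts \eqref{eq:choice}, and Theorem \ref{thm:B} is proved.

\section{Proof of Theorem \ref{thm:C}}\label{s:gen}

Sinks created near a tangency usually have very small basins. The next lemma distributes a \emph{fixed} amount of area among arbitrarily many sinks.

\begin{lem}\label{lem:sinks}
Let $f,\Lambda,(I,V)$ be as in Lemma \ref{lem:prep}, and let $\mathcal U$ be a $\mathcal C^\infty$ neighborhood of $f$. There is $c>0$ with the following property. For any $K\ge1$, any dissipative saddles $q_1,\dots,q_K\in\Lambda$ and any $\eta>0$, some $g\in\mathcal U$ has sinks $s_1,\dots,s_K$ with $d(\mu_{s_i},\mu_{q_i})<\eta$ whose basins each have measure at least $c/K$.
\end{lem}

\begin{proof}
Use the coordinates of \eqref{eq:return} for $p_f$, and take disjoint compact intervals $J^0,J^1,J^*\subset\operatorname{int}J$.

\emph{Step 1: spreading an open set along $J^*$.}
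Choose intervals $J_j\subset J^0$, $j\ge1$, of length $c_1/j^2$, whose concentric doubles are pairwise disjoint and lie in $J^0$. Given $N>j_0$, replace $J_{N+1}$ by $J^*$. For $j_0\le j\le N$, let $A_j:J_j\to J_{j+1}$ be the increasing affine bijection. Let $\psi^0$ be equal to $\sigma^{-j}A_j$ on $J_j$, cut off in the double of $J_j$. The $j$-th piece has $\mathcal C^n$ norm at most $C_n\sigma^{-j}j^{2n+2}$. So $\psi^0$ is $\mathcal C^\infty$-small for large $j_0$, uniformly in $N$.

Describe the points $(u,\sigma^{-j}v)$ with $u\in J_j$ and $v\in J_{j+1}$ by the affine coordinates $(s,t)\in[-1,1]^2$ of $(u,v)$. By \eqref{eq:return}, for $j<N$ the map $(h_{\psi^0}\circ f)^{T_j}$ takes the following form, from the coordinates of level $j$ to those of level $j+1$:
\[
(s,t)\mapsto(t,\ t+r_j(s,t)),\qquad\|r_j\|_{\mathcal C^1}\le Cj^2(\lambda\sigma)^j .
\]
Fix $j_0$ so large that $\psi^0$ is as small as $\mathcal U$ requires and $\sum_{j\ge j_0}\|r_j\|_{\mathcal C^1}<1/10$.

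Start at level $j_0$ with $|s|\le1$ and $|t|\le1/2$, and let $t_j$ be the second coordinate at level $j$. Induction gives $|t_j-t|\le1/10$ and $|\partial t_j/\partial t-1|\le1/2$ for $j\le N$. After $T_N$ further iterates the point is $(v,O(\lambda^N))$, where $v\in J^*$ has affine coordinate $t_N$.

Choose disjoint compact intervals $J^*_1,\dots,J_K^*\subset J^*$ which, in the affine coordinate, lie in $[-1/4,1/4]$ and have length $1/(4K)$. By Fubini's theorem, for each $i$ a set of measure at least $c/K$ arrives in $J_i^*\times[-C\lambda^N,C\lambda^N]$. The constants $c>0$ and $C$ do not depend on $K$ or $N$.

\emph{Step 2: the sinks.}
Apply Lemma \ref{lem:transfer} and then Lemma \ref{lem:create}(b) to $q_1,\dots,q_K$, over disjoint subintervals of $J^1$. This creates sinks $s_i$ with $d(\mu_{s_i},\mu_{q_i})<\eta$. The basin of $s_i$ contains a short arc transverse to $W^u(O(q_i))$ at the point given by Lemma \ref{lem:create}(b).

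Iterate this arc backwards. Apply the inclination lemma first at $q_i$ and then, along an orbit of $\Lambda$ from $p_f$ to $q_i$, at $p_f$. We find in the basin of $s_i$ a graph $y=\psi_i(u)$, $u\in J$, with $\psi_i$ arbitrarily $\mathcal C^\infty$-small. Its positive iterates meet $V$ only over $J^1$.

Thus there is an arbitrarily small $\psi^*$, supported in $J^*$, with $\psi^*=\psi_i$ on $J^*_i$. By compactness there is $\beta>0$ such that, for each $i$, the set $h_{\psi^*}(J_i^*\times[-\beta,\beta])$ lies in the basin of $s_i$ and its positive iterates meet $V$ only over $J^1$.

Finally, choose $N$ with $C\lambda^N<\beta$, and superpose the perturbations over $J^0$, $J^1$ and $J^*$.
\end{proof}

For a rational $a>0$ and $n\ge1$, let $\mathcal U_{a,n}$ be the set of $f\in\cO$ with the following property. For some $\epsilon<1/n$, the map $f$ has $K>\exp(\epsilon^{-a})$ sinks whose measures are at mutual distances greater than $\epsilon$ and whose basins each have measure greater than $\epsilon^{1/n}/K$. This set is open.

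For such $f$, any family of at most $K/2$ measures leaves at least $K/2$ of the sink measures at distance at least $\epsilon/2$ from the family. Hence $\sE_\Leb(\epsilon^{1+1/n}/5)>K/2$. It follows that
\begin{equation}\label{eq:Gdelta}
f\in\bigcap_n\mathcal U_{a,n}\quad\Longrightarrow\quad\uord\sE_\Leb\ge a .
\end{equation}

We claim that $\mathcal U_{a,n}$ is dense in the open set $\{\Delta>a\}$. Near any element of this set, Lemma \ref{lem:prep} gives a map $f$ and a basic set $\Lambda$ with $\dim\Lambda>a$. Take $c$ from Lemma \ref{lem:sinks}. For small $\zeta>0$, the Jacobian is negative on $(1-\zeta)\mu_{p_f}+\zeta\cP_f(\Lambda)$. So Proposition \ref{prop:cover} and (P1) give, for every small $\epsilon$, more than $\exp(\epsilon^{-a})$ dissipative saddles in $\Lambda$ whose measures are at mutual distances greater than $\epsilon$. Choose $\epsilon<1/n$ with $\epsilon^{1/n}<c$ and apply Lemma \ref{lem:sinks} with small $\eta$. This proves the claim.

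The sets $\mathcal U_{a,n}\cup(\cO\setminus\overline{\{\Delta>a\}})$ are therefore open and dense in $\cO$. By \eqref{eq:Gdelta}, every $f$ in their intersection satisfies $\uord\sE_\Leb\ge\Delta(f)$. Finally, by Proposition \ref{prop:thick} and \eqref{eq:Delta}, the open set $\{\Delta>1\}$ is dense in $\cO$, and each open set $\{\Delta>2-1/n\}$ is dense in $\cO_{\mathrm{mix}}$. This proves Theorem \ref{thm:C}.

\appendix
\section{Proof of Proposition \ref{prop:cover}}\label{s:app}

The upper bound is \cite[Theorem 1.3]{BBo}. We prove the lower bound. By transitivity and shadowing, every point of $\Lambda$ is $\epsilon$-close to a periodic point of $\Lambda$ of period at most $n=C\log(1/\epsilon)$.

Choose such periodic points $y_0,y_1,\dots$ successively, with $\dist(y_i,O(y_j))>\epsilon$ for all $j<i$. We can continue as long as some point of $\Lambda$ is at distance more than $2\epsilon$ from the orbits already chosen. So the process stops at some $y_K$ with $n(K+1)\ge N(2\epsilon,\Lambda)$.

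Put $\varphi_i=(\epsilon/2-\dist(\cdot,y_i))^+$ for $1\le i\le K$. Since the $y_i$ are $\epsilon$-separated, every sum $\sum_i\pm\varphi_i$ is $1$-Lipschitz. Hence the map $\Phi(\mu)=(\int\varphi_i\,d\mu)_i$ is $1$-Lipschitz from $\cP(M)$ to $\mathbb R^K$ with the $\ell^1$ norm.

We have $\Phi(\mu_{y_0})=0$. The matrix $(\int\varphi_i\,d\mu_{y_j})_{1\le i,j\le K}$ is triangular, with diagonal entries at least $\epsilon/(2n)$. So the convex set $\Phi(\cP_f(\Lambda))$ contains a simplex of volume at least $(\epsilon/2n)^K/K!$. An $\ell^1$ ball of radius $\epsilon/(8n)$ has volume $(\epsilon/4n)^K/K!$. Therefore
\[
N\big(\epsilon/(8n),\cP_f(\Lambda)\big)\ge2^K,\qquad K+1\ge N(2\epsilon,\Lambda)/n .
\]
The radius $\epsilon/(8n)=\epsilon^{1+o(1)}$ takes all small values as $\epsilon$ varies. The lower bound follows.

\begin{thebibliography}{99}
\bibitem{B17} P. Berger, \emph{Emergence and non-typicality of the finiteness of the attractors in many topologies}, Proc. Steklov Inst. Math. 297 (2017).
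\bibitem{B26} P. Berger, \emph{Emergence in dynamical systems}, arXiv:2609.28264.
\bibitem{BBi} P. Berger and S. Biebler, \emph{Emergence of wandering stable components}, J. Amer. Math. Soc. 36 (2023).
\bibitem{BBo} P. Berger and J. Bochi, \emph{On emergence and complexity of ergodic decompositions}, Adv. Math. 390 (2021).
\bibitem{Bu} D. Burguet, \emph{Symbolic extensions in intermediate smoothness on surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem{BCS1} J. Buzzi, S. Crovisier and O. Sarig, \emph{Measures of maximal entropy for surface diffeomorphisms}, Ann. of Math. 195 (2022).
\bibitem{BCS2} J. Buzzi, S. Crovisier and O. Sarig, \emph{Continuity properties of Lyapunov exponents for surface diffeomorphisms}, Invent. Math. 230 (2022).
\bibitem{CV} E. Colli and E. Vargas, \emph{Non-trivial wandering domains and homoclinic bifurcations}, Ergodic Theory Dynam. Systems 21 (2001).
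\bibitem{DO} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris 290 (1980).
\bibitem{DN} T. Downarowicz and S. Newhouse, \emph{Symbolic extensions and smooth dynamical systems}, Invent. Math. 160 (2005).
\bibitem{GTS} S. Gonchenko, D. Turaev and L. Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007).
\bibitem{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge Univ. Press, 1995.
\bibitem{KLNSV} S. Kiriki, X. Li, Y. Nakano, T. Soma and E. Vargas, \emph{Takens' Last Problem and strong pluripotency}, arXiv:2404.17932.
\bibitem{KNS} S. Kiriki, Y. Nakano and T. Soma, \emph{Emergence via non-existence of averages}, Adv. Math. 400 (2022); arXiv:1904.03424.
\bibitem{KS} S. Kiriki and T. Soma, \emph{Takens' last problem and existence of non-trivial wandering domains}, Adv. Math. 306 (2017).
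\bibitem{LW} F. Ledrappier and P. Walters, \emph{A relativised variational principle for continuous transformations}, J. London Math. Soc. 16 (1977).
\bibitem{MM} H. McCluskey and A. Manning, \emph{Hausdorff dimension for horseshoes}, Ergodic Theory Dynam. Systems 3 (1983).
\bibitem{MT} D. Mints and D. Turaev, \emph{High order tangencies, paratangencies, and universal dynamics}, arXiv:2611.29561.
\bibitem{N79} S. Newhouse, \emph{The abundance of wild hyperbolic sets and non-smooth stable sets for diffeomorphisms}, Publ. Math. IH\'ES 50 (1979).
\bibitem{PT} J. Palis and F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge Univ. Press, 1993.
\bibitem{Pi} S. Pilyugin, \emph{Shadowing in dynamical systems}, Lecture Notes in Math. 1706, Springer, 1999.
\bibitem{Si} K. Sigmund, \emph{Generic properties of invariant measures for Axiom A diffeomorphisms}, Invent. Math. 11 (1970).
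\bibitem{St} S. Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. 80 (1958).
\bibitem{Yo} Y. Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).
\end{thebibliography}

\end{document}
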